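\documentclass[11pt,letterpaper]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}

\title[Cross-cuts and parabolicity]{Cross-cuts of quadratic differentials and harmonic functions on double covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of \v Sari\'c's theorem that a Riemann surface $X$ is parabolic exactly when, for every integrable holomorphic quadratic differential on $X$, almost every horizontal trajectory is recurrent. On a non-parabolic surface, the differential with escaping trajectories is $(2\partial u)^2$, where $u$ is a bounded harmonic function on $X$ or on an unbranched double cover of $X$. The proof uses no measured foliations and no form of the Hubbard-Masur theorem.
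\end{abstract}

\maketitle

\section{Introduction}

The class $O_G$ of {\it parabolic} Riemann surfaces consists of the surfaces that carry no Green's function. These are also the surfaces on which compact sets have zero capacity, and the surfaces on which the Brownian motion is recurrent (see Ahlfors-Sario \cite{AS} and Grigor'yan \cite{Grigoryan}).

Write $A(X)$ for the space of integrable holomorphic quadratic differentials on a Riemann surface $X$. A horizontal trajectory of such a differential is a {\it cross-cut} if it goes to infinity in $X$ in both directions. \v Sari\'c \cite[Theorems 1.1 and 4.3]{Saric} found that the trajectories detect the class $O_G$. We give a new proof of his result (see Theorem \ref{thm:equiv}).

\begin{thm}[\v Sari\'c]
\label{thm:intro}
For any Riemann surface $X$, the following are equivalent.
\begin{enumerate}
\item The Brownian motion on $X$ is recurrent, i.e., $X\in O_G$.
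\item For each non-zero $\varphi\in A(X)$, almost every horizontal trajectory is recurrent.
\item For each non-zero $\varphi\in A(X)$, the union of the cross-cuts has zero area.
\end{enumerate}
\end{thm}

The parabolic case is due to Marden and Strebel (see \cite{MS} and \cite[Theorem 24.4]{Strebel}). The substance of Theorem \ref{thm:intro} is the construction, on each $X\notin O_G$, of a differential with many cross-cuts. We obtain it in the following form, which contains \cite[Theorem 4.2]{Saric} and adds a uniform bound on the lengths (see Theorem \ref{thm:nonpar}).

\begin{thm}
\label{thm:intro2}
Every Riemann surface $X\notin O_G$ carries a non-zero $\varphi\in A(X)$ whose horizontal trajectories all have $\varphi$-length at most $1$. With countably many exceptions, they are cross-cuts.
\end{thm}

The construction in \cite{Saric} removes a pair of pants from $X$ and takes the gradient lines of the harmonic measure of the ideal boundary. These lines are joined across the pair of pants, in several cases, to form a partial measured foliation. The foliation is then converted into a holomorphic differential by a realization theorem \cite[Theorem 1.6]{Saric}, whose proof applies the theorem of Hubbard and Masur \cite{HM} to the doubles of an exhaustion and controls the heights in the limit. The later works of \v Sari\'c \cite{Saric2} and of Bordenave, Dong and \v Sari\'c \cite{BDS} build on this approach, and we know of no other proof of Theorem \ref{thm:intro}.

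Our observation is that nothing has to be removed from $X$ if the harmonic function $u$ is only required to be defined up to sign. The differential $(2\partial u)^2$ does not see the sign, so it is holomorphic on all of $X$ from the start, and the realization theorem is neither used nor reproved here. If $X$ is planar, then $u$ is given by a formula. Otherwise we cut $X$ along a non-separating curve, glue two copies crosswise, and solve the Dirichlet problem with values $+1$ and $-1$ at the ideal boundaries of the two copies.

The separate ingredients have earlier sources. The monotonicity of $u$ along the trajectories of $(2\partial u)^2$ is used in the proof of \cite[Theorem 4.2]{Saric}, and the differentials that come from single-valued harmonic functions are studied in \cite{Saric2}. It is classical that a non-constant bounded harmonic function with finite Dirichlet integral exists on a non-parabolic planar surface, and on a surface with two non-parabolic ends (see \cite{AS}, Sario-Nakai \cite{SN} and, for manifolds, Li-Tam \cite{LT}). The passage to a double cover in order to create a second end appears in Carron-Pedon \cite[Proposition 5.2]{CP}. We prove what we need of these statements, and we include a length-area proof of the Marden-Strebel theorem. Thus only textbook facts are quoted.

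\section{Horizontal trajectories and Green's functions}

Riemann surfaces are connected, and compact surfaces are counted as parabolic. Let $\varphi$ be a non-zero holomorphic quadratic differential on $X$. It defines an area form $|\varphi|$ and a length element $|\varphi|^{1/2}$, and it belongs to $A(X)$ when $\|\varphi\|=\int_X|\varphi|<\infty$. The zeros of $\varphi$ are isolated. Hence the $\varphi$-distance induces the topology of $X$, and a set has zero area exactly when it has Lebesgue measure zero in every chart.

Near a point where $\varphi\neq 0$ there is a {\it natural parameter} $w$ with $\varphi=dw^2$, unique up to $w\mapsto\pm w+const$. A {\it horizontal trajectory} is a curve $r:I\to X$ that avoids the zeros, satisfies $\frac{d}{dt}w(r(t))=\pm1$ in the natural parameters, and is defined on a maximal open interval $I$. For a closed trajectory, $I=\mathbb{R}$ and $r$ is periodic.

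\begin{definition}
A horizontal trajectory $r:I\to X$ is
\begin{itemize}
\item critical if $r(t)$ converges to a zero of $\varphi$ at one of the ends of $I$;
\item a cross-cut if $r(t)$ eventually leaves every compact set at both ends of $I$;
\item recurrent if $I=\mathbb{R}$ and each point of $r$ is an accumulation point of $r(t)$, both as $t\to+\infty$ and as $t\to-\infty$.
\end{itemize}
A property holds for almost every trajectory if the union of the trajectories without this property has zero area.
\end{definition}

Exactly $k+2$ trajectory ends converge to a zero of order $k$ (see \cite[\S 7]{Strebel}). So there are at most countably many critical trajectories, and their union has zero area.

\begin{lem}
\label{lem:finite}
Let $r:I\to X$ be a non-critical horizontal trajectory, and let $b$ be a finite endpoint of $I$. Then $r(t)$ eventually leaves every compact set as $t\to b$.
\end{lem}

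\begin{proof}
Otherwise $r(t_k)\to x\in X$ for some $t_k\to b$. Since $r$ is $1$-Lipschitz for the $\varphi$-distance, $r(t)\to x$ as $t\to b$. The point $x$ is not a zero of $\varphi$. In a natural parameter at $x$, the last part of $r$ is a horizontal segment ending at $x$. This segment can be prolonged, which contradicts the maximality of $I$.
\end{proof}

Let $D_U(f)=\int_U(f_x^2+f_y^2)\,dxdy$ denote the Dirichlet integral of $f$ over $U$. When $X$ is not compact, fix an exhaustion $\{X_n\}_n$ by relatively compact domains with analytic boundaries. We use the following standard descriptions of the two types (see \cite[Chapter IV, \S 6]{AS} and \cite[Theorem 5.1]{Grigoryan}).
\begin{itemize}
\item If $X\in O_G$, then the Brownian motion is recurrent, and each closed coordinate disk $B$ has zero capacity:
\begin{equation}
\label{eq:cap}
\inf\{D_X(\chi):\ \chi\in C_c^\infty(X),\ \chi|_B=1\}=0.
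\end{equation}
\item If $X\notin O_G$, then the Brownian motion is transient, and for each $p\in X$ the Green's functions $g_{p,n}$ of $X_n$ with pole $p$ increase to the Green's function $g_p$ of $X$. The function $g_p$ is positive and harmonic on $X\setminus\{p\}$, and $g_p+\log|z|$ is harmonic in a chart $z$ centered at $p$. With $g_p(p)=+\infty$, it is superharmonic on $X$.
\end{itemize}
The next lemma is also standard.

\begin{lem}
\label{lem:green}
Let $X\notin O_G$ and $p,q\in X$. Then $\inf_Xg_p=0$. Outside a closed coordinate disk $B$ centered at $p$, the function $g_p$ is bounded, has finite Dirichlet integral, and satisfies $g_p\leq Cg_q$ for some constant $C$.
\end{lem}

\begin{proof}
The harmonic function $g_p-g_{p,n}$ is at least $\inf_Xg_p$ on $\partial X_n$, hence in $X_n$. Letting $n\to\infty$ gives $\inf_Xg_p=0$.

Choose $C$ with $g_p\leq C\min(1,g_q)$ on $\partial B$. Since $g_{p,n}$ vanishes on $\partial X_n$, the maximum principle gives $g_{p,n}\leq C\min(1,g_q)$ on $X_n\setminus B$, and this bound passes to $g_p$. By Green's formula, $D_{X_n\setminus B}(g_{p,n})=|\int_{\partial B}g_{p,n}\,{*dg_{p,n}}|$. The right side is bounded in $n$, because the harmonic functions $g_{p,n}$ converge uniformly near $\partial B$. Fatou's lemma gives $D_{X\setminus B}(g_p)<\infty$.
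\end{proof}

\section{Recurrence of trajectories on parabolic surfaces}

\begin{thm}[Marden-Strebel]
\label{thm:par}
If $X\in O_G$ and $\varphi\in A(X)$ is non-zero, then almost every horizontal trajectory of $\varphi$ is recurrent.
\end{thm}

\begin{proof}
Let $M$ be the space of horizontal tangent vectors of $\varphi$-length one. It covers the complement of the zeros twice, and $|\varphi|$ lifts to a measure $m$ on $M$ of total mass $2\|\varphi\|$. Let $\Phi_t$ be the unit speed flow along the trajectories, and let $L(v)\in(0,\infty]$ be the forward lifetime of $v\in M$. The map $\Phi_t$ is injective on the open set $\{L>t\}$ and is a translation in natural parameters. Therefore it carries $m$ on $\{L>t\}$ to $m$ on the image.

We show that $L=\infty$ almost everywhere. Fix $T>0$ and a closed coordinate disk $B$. Let $E$ be the set of $v\in M$ that are based in $B$, are tangent to a non-critical trajectory, and have $L(v)\leq T$. Take $\chi$ as in (\ref{eq:cap}), and let $\rho$ be the norm of $d\chi$ in the $\varphi$-metric, lifted to $M$. By conformal invariance, $\int_M\rho^2dm=2D_X(\chi)$. By Lemma \ref{lem:finite}, $\chi$ goes from $1$ to $0$ along the forward orbit of each $v\in E$, so that
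$$
1\leq\int_0^{L(v)}\rho(\Phi_tv)\,dt .
$$
Integrating over $E$, and using Fubini's theorem and the Cauchy-Schwarz inequality, we get
$$
m(E)\leq\int_0^T\!\!\int_{\{L>t\}}\rho\circ\Phi_t\,dm\,dt\leq T\int_M\rho\,dm\leq 2T\sqrt{\|\varphi\|\,D_X(\chi)} .
$$
By (\ref{eq:cap}), $m(E)=0$. We let $T$ run through the positive integers and $B$ through a countable cover of $X$. Since the critical trajectories have zero area, $L=\infty$ almost everywhere.

Thus the invariant set $\{v:L(v)=L(-v)=\infty\}$ has full measure, and on it $\Phi_t$ is a flow that preserves a finite measure. Apply the Poincar\'e recurrence theorem to $\Phi_1$ and $\Phi_{-1}$, and to a countable base of open sets of $M$. For almost every $v$, we obtain $\Phi_{t_k}v\to v$ along a sequence $t_k\to+\infty$ and along a sequence $t_k\to-\infty$. By continuity, $\Phi_{t_k+s}v\to\Phi_sv$ for every $s$, so the trajectory tangent to $v$ is recurrent.
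\end{proof}

\section{Harmonic functions and cross-cuts on non-parabolic surfaces}

A Riemann surface is {\it planar} if every smooth simple closed curve separates it. By Koebe's uniformization theorem, a planar surface is conformal to a domain in the Riemann sphere (see \cite[Chapter III]{AS}).

\begin{prop}
\label{prop:harmonic}
Let $X\notin O_G$. There is a non-constant bounded harmonic function $u$ with finite Dirichlet integral on a Riemann surface $Y$, where either
\begin{enumerate}
\item $Y=X$, or
\item $Y$ is an unbranched double cover of $X$, and $u\circ\tau=-u$ for the deck involution $\tau$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that $X$ is planar. We may take $X$ to be a domain in the sphere that contains $\infty$. Write $g_\infty(z)=\log|z|+c+o(1)$ as $z\to\infty$. By Lemma \ref{lem:green}, there are points $z_k\in X$ with $g_\infty(z_k)\to0$. After passing to a subsequence, they converge to a point $\zeta\in\partial X\subset\mathbb{C}$. Choose a finite point $p\in X$ so close to $\zeta$ that $\log|\zeta-p|<-c$, and set
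$$
u(z)=g_p(z)-g_\infty(z)+\log|z-p| .
$$
The singularities at $p$ and $\infty$ cancel, so $u$ is harmonic on $X$. Outside small disks around $p$ and $\infty$, each of the three terms is bounded and has finite Dirichlet integral. Hence $u$ is bounded and $D_X(u)<\infty$. Lemma \ref{lem:green} also gives $g_p(z_k)\to0$. Therefore
$$
\lim_{k\to\infty}u(z_k)=\log|\zeta-p|<-c<g_p(\infty)-c=u(\infty),
$$
and $u$ is not constant.

Suppose now that $X$ contains a smooth non-separating simple closed curve $\gamma$. Take two copies $X^+$ and $X^-$ of $X\setminus\gamma$, and glue the left side of $\gamma$ in each copy to the right side of $\gamma$ in the other. This gives a connected unbranched double cover $\pi:Y\to X$, whose deck involution $\tau$ exchanges $X^+$ and $X^-$.

Let $\psi:X\to[0,1]$ be a smooth function that equals $0$ near $\gamma$ and $1$ outside a compact set $K$. Define a smooth function $f$ on $Y$ by $f=\pm\psi\circ\pi$ on $X^\pm$ and $f=0$ on $\pi^{-1}(\gamma)$. Then $f\circ\tau=-f$, and $df$ has compact support. For $n$ so large that $K\subset X_n$, let $u_n$ be the harmonic function on $Y_n=\pi^{-1}(X_n)$ with the boundary values of $f$. The maximum principle, the uniqueness in the Dirichlet problem and the Dirichlet principle give, respectively,
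\begin{equation}
\label{eq:un}
|u_n|\leq1,\qquad u_n\circ\tau=-u_n,\qquad D_{Y_n}(u_n)\leq D_Y(f)<\infty .
\end{equation}

Let $g$ be a positive multiple of a Green's function of $X$ such that $g\geq2$ on $\gamma$. The boundary of $X^+\cap Y_n$ consists of $\pi^{-1}(\gamma)$, where $g\circ\pi\geq 2$, and of $X^+\cap\partial Y_n$, where $u_n=1$. The superharmonic function $u_n+g\circ\pi$ is at least $1$ on both parts. Hence
\begin{equation}
\label{eq:barrier}
u_n\geq1-g\circ\pi\quad\text{on } X^+\cap Y_n .
\end{equation}
A subsequence of $\{u_n\}_n$ converges, together with its derivatives, locally uniformly on $Y$ to a harmonic function $u$. By (\ref{eq:un}) and Fatou's lemma, $|u|\leq1$, $u\circ\tau=-u$ and $D_Y(u)<\infty$. Since $\inf_Xg=0$, inequality (\ref{eq:barrier}) shows that $u(y)>0$ for some $y\in X^+$. Then $u(\tau y)<0$, so $u$ is not constant.
\end{proof}

The second alternative cannot be dropped, since there are non-parabolic surfaces on which all bounded harmonic functions are constant (see T\^oki \cite{Toki}).

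\begin{thm}
\label{thm:nonpar}
Let $X\notin O_G$. There is a non-zero $\varphi\in A(X)$ such that every horizontal trajectory has $\varphi$-length at most $1$, and every non-critical horizontal trajectory is a cross-cut. In particular, the cross-cuts cover $X$ except for a set of zero area.
\end{thm}

\begin{proof}
Take $Y$ and $u$ from Proposition \ref{prop:harmonic}, and rescale $u$ so that $|u|\leq1/2$. The form
$$
\omega=2\partial u=(u_x-iu_y)\,dz
$$
is holomorphic on $Y$, is not identically zero, and has real part $du$. In the case of a double cover, $\tau^*\omega=-\omega$. So in both cases $\omega^2$ is the lift of a non-zero holomorphic quadratic differential $\varphi$ on $X$, and
$$
\|\varphi\|\leq\int_Y|\omega^2|=D_Y(u)<\infty .
$$

Let $r:I\to X$ be a horizontal trajectory of $\varphi$, and let $\tilde r:I\to Y$ be a lift. Away from the zeros, the local primitives of $\omega$ are natural parameters, and their real parts equal $u$ up to constants. Thus
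$$
\frac{d}{dt}\,u(\tilde r(t))=\pm1,
$$
and the sign is constant on $I$ by continuity. Since $|u|\leq1/2$, the interval $I$ has length at most $1$. If $r$ is not critical, then Lemma \ref{lem:finite} applies to both endpoints of $I$, and $r$ is a cross-cut.
\end{proof}

Together, Theorems \ref{thm:par} and \ref{thm:nonpar} give the characterization of parabolic surfaces.

\begin{thm}
\label{thm:equiv}
Conditions {\rm (1)}, {\rm (2)} and {\rm (3)} of Theorem \ref{thm:intro} are equivalent for every Riemann surface $X$.
\end{thm}

\begin{proof}
Theorem \ref{thm:par} shows that (1) implies (2). A cross-cut is not recurrent, so (2) implies (3). If (1) fails, then the differential of Theorem \ref{thm:nonpar} violates (3).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} L. V. Ahlfors and L. Sario, {\it Riemann surfaces}, Princeton Mathematical Series 26, Princeton University Press, 1960.

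\bibitem{BDS} C. Bordenave, X. Dong and D. \v Sari\'c, {\it Quadratic differentials and random walks on the dual graph of a pants decomposition}, arXiv:2604.11985.

\bibitem{CP} G. Carron and E. Pedon, {\it On the differential form spectrum of hyperbolic manifolds}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 3 (2004), 705--747; arXiv:math/0303348.

\bibitem{Grigoryan} A. Grigor'yan, {\it Analytic and geometric background of recurrence and non-explosion of the Brownian motion on Riemannian manifolds}, Bull. Amer. Math. Soc. 36 (1999), 135--249.

\bibitem{HM} J. Hubbard and H. Masur, {\it Quadratic differentials and foliations}, Acta Math. 142 (1979), 221--274.

\bibitem{LT} P. Li and L.-F. Tam, {\it Harmonic functions and the structure of complete manifolds}, J. Differential Geom. 35 (1992), 359--383.

\bibitem{MS} A. Marden and K. Strebel, {\it The heights theorem for quadratic differentials on Riemann surfaces}, Acta Math. 153 (1984), 153--211.

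\bibitem{Saric} D. \v Sari\'c, {\it Quadratic differentials and foliations on infinite Riemann surfaces}, Duke Math. J. 173 (2024), 1883--1930; arXiv:2207.08626.

\bibitem{Saric2} D. \v Sari\'c, {\it Quadratic differentials and function theory on Riemann surfaces}, arXiv:2407.16333.

\bibitem{SN} L. Sario and M. Nakai, {\it Classification theory of Riemann surfaces}, Springer, 1970.

\bibitem{Strebel} K. Strebel, {\it Quadratic differentials}, Springer, 1984.

\bibitem{Toki} Y. T\^oki, {\it On the classification of open Riemann surfaces}, Osaka Math. J. 4 (1952), 191--201.

\end{thebibliography}

\end{document}
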